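\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\dc}{\check\delta}
\newcommand{\var}{\boldsymbol{\delta}}
\newcommand{\Dh}{\mathcal{D}_h}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\DeclareMathOperator{\supp}{supp}

\title{The Chiral Action on Riemann Surfaces:\\
Variation by Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Aldrovandi and Takhtajan defined Polyakov's chiral action on a
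  compact Riemann surface by means of a Deligne cocycle, and proved
  that under vertical variations this cocycle changes by a global
  2-form plus a coboundary. We give an elementary proof of their
  theorem. For a variation supported in a single chart, the required
  primitive consists of components of the varied cocycle itself, and
  a partition of unity reduces any variation to this case. Neither
  Takens' acyclicity theorem nor a computation of the varied
  correction terms is needed. The variational description of the
  universal family of projective structures follows.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the paper~\cite{AT2} of Aldrovandi and Takhtajan,
which continues their work~\cite{AT1} on the chiral action of
Conformal Field Theory in higher genus. Our aim is a short proof of
its main result, the formula for the variation of the action.

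We begin by recalling the problem. For a quasi-conformal
diffeomorphism $f$ of the plane with Beltrami coefficient
$\mu=f_{\bar z}/f_z$, Polyakov's action~\cite{Pol} is a multiple of
the integral of $(f_{zz}/f_z)\,\mu_z$. For a map $f:X\to\tilde X$
between compact Riemann surfaces, one chooses a smooth projective
connection $h$ on $X$ and writes in each chart
\[
  \omega=\Bigl(\frac{f_{zz}}{f_z}\,\mu_z+2\mu h\Bigr)\,
  dz\wedge d\bar z .
\]
These forms disagree on overlaps. In~\cite{AT2} they are completed to
a Deligne cocycle $\Omega[f]$ by adding 1-forms $\theta_{ij}$ on
double intersections, functions $\Theta_{ijk}$ on triple ones, and
integers on quadruple ones. The action $S[f]$ is the value of
$\Omega[f]$ on the fundamental class.

Theorem~4.1.1 of~\cite{AT2} says that the added terms do not affect
the equation of motion. If $f$ moves along a fiber of the
Earle-Eells fibration, with $v=\var f/f_z$, then up to a total
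coboundary the variation of $\Omega[f]$ is $\tpi$ times the global
form
\[
  a(v)=-2\,(\delb h-\Dh\mu)\,v\,dz\wedge d\bar z,
  \qquad \Dh=\del^3+2h\,\del+h_z .
\]

Two proofs are known to us.
\begin{enumerate}
\item The first proof in~\cite{AT2} is a computation. It finds the
  boundary term in $\var\omega_i$, varies $\theta_{ij}$, produces a
  primitive for the discrepancy between the two, and matches the
  \v Cech coboundary of that primitive with $\var\Theta_{ijk}$ by
  means of the trivialization of a tame symbol.
\item The second is sketched in~\cite{AT2} and carried out, for
  general multivalued Lagrangians, by Aldrovandi~\cite{Ald}. It glues
  the variational bicomplexes of the charts and solves for the
  primitives one degree at a time, using Takens' acyclicity
  theorem~\cite{Tak,DF}.
\end{enumerate}

In the proof given here there is no equation to solve. The assertion
is additive in $v$, so we may suppose that $v$ has compact support in
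one chart $U_k$. Then $\var\theta_{ki}$ and $\var\Theta_{kij}$ extend
by zero to $U_i$ and $U_i\cap U_j$. The cocycle relations with first
index $k$ say that these extensions, together with the boundary term
of one integration by parts in $U_k$, form the desired primitive. The
formulas for $\theta$ and $\Theta$ are never varied. We obtain the
full statement, at the level of cochains and with a primitive that is
local in $v$, in Theorem~\ref{thm:main}. As in~\cite{AT2}, variations
that change the complex structure of $\tilde X$ are not considered.

The ingredients are classical. Testing on variations of small support
is as old as the calculus of variations. Inserting an index to
contract a \v Cech complex is the device of Weil's proof of the de
Rham theorem~\cite{Weil}, \cite[\S8]{BT}. That $d$ commutes with
multiplying the variation by a function is familiar from the
variational bicomplex (cf.~\cite{DF}), and so is the gluing of local
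Euler-Lagrange forms (see, e.g.,~\cite{BFFP}). The variation of the
planar action is also known, see~\cite[\S2]{AT1}. What we contribute
is the use of Weil's device with the partition of unity placed on the
variation, which removes the descent from the proof.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:action}
recalls the definition of $\Omega[f]$ and checks that it is a
cocycle. This check follows~\cite{AT2}; it is included so that no
result of that paper has to be assumed. The new proof occupies
section~\ref{sec:variation}, and in~\ref{sec:proj} we deduce the
description of the critical points by projective structures.

\section{Preliminaries and notations}
\label{sec:prelim}

\subsection{Quasi-conformal maps}

Throughout, $X$ and $\tilde X$ are compact Riemann surfaces of genus
$g>1$, and $f:X\to\tilde X$ is an orientation preserving
diffeomorphism. We fix a good cover $\{U_i\}$ of $X$ by domains of
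holomorphic coordinates $z_i$, and holomorphic coordinates $w_i$ on
$V_i=f(U_i)$. Thus all nonempty intersections $U_{ij}$,
$U_{ijk},\dots$ are contractible. Put $f_i=w_i\circ f$ and
\[
  \mu_i=\frac{\delb f_i}{\del f_i},\qquad \varphi_i=\log\del f_i,
\]
with any branch of the logarithm. Here $\del$ and $\delb$ are the
partial derivatives in $z_i$ and $\bar z_i$. When one chart is in use
we drop its index, and we also denote derivatives by subscripts.

In a chart, let
\[
  Q_s=\delb-\mu\,\del-s\,\mu_z ,
\]
the operator called $\delb_\mu$ in~\cite{AT2} when it acts in weight
$s$. It satisfies
\[
  Q_{r+s}(pq)=q\,Q_rp+p\,Q_sq,\qquad
  \del\,Q_sp=Q_{s+1}p_z-s\,\mu_{zz}\,p .
\]
Differentiating the Beltrami equation $Q_0f=0$ therefore gives, in
turn,
\begin{equation}\label{eq:Q}
  Q_1f_z=0,\quad Q_0\varphi=\mu_z,\quad Q_1\varphi_z=\mu_{zz},\quad
  Q_2\varphi_{zz}=\mu_{zzz}+\varphi_z\mu_{zz}.
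\end{equation}

The Schwarzian derivative is
$\{f,z\}=\varphi_{zz}-\frac12\varphi_z^2$. A \emph{smooth projective
connection} on $X$ is a collection of smooth functions $h_i$ on $U_i$
with
\begin{equation}\label{eq:h}
  h_j-h_i\,(dz_i/dz_j)^2=\{z_i,z_j\}.
\end{equation}
One such $h$ is fixed in what follows.

\subsection{Deligne cochains}

\v Cech cochains are indexed by all ordered tuples of indices, and
$\dc$ is the \v Cech differential. The product
$(A\cup B)_{i_0\dots i_{p+q}}=A_{i_0\dots i_p}B_{i_p\dots i_{p+q}}$
obeys the rule
$\dc(A\cup B)=\dc A\cup B+(-1)^pA\cup\dc B$. We write
$\ZZ(p)=(\tpi)^p\ZZ$.

The smooth Deligne complex $\ZZ(3)\to A^0\to A^1\to A^2$ is the de
Rham complex of $X$ with $\ZZ(3)$ placed in front. A total cochain of
degree three is a quadruple $(\omega_i,\theta_{ij},F_{ijk},m_{ijkl})$
of 2-forms, 1-forms, functions and elements of $\ZZ(3)$. One of
degree two is a triple $(\eta_i,\lambda_{ij},r_{ijk})$ of 1-forms,
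functions and elements of $\ZZ(3)$. The total differential is
\begin{equation}\label{eq:D}
  \begin{aligned}
    D(\omega,\theta,F,m)
    &=(d\theta-\dc\omega,\ \dc\theta+dF,\ m-\dc F,\ \dc m),\\
    D(\eta,\lambda,r)
    &=(d\eta,\ \dc\eta+d\lambda,\ r-\dc\lambda,\ \dc r).
  \end{aligned}
\end{equation}

\subsection{Evaluation on the fundamental class}

A smooth triangulation subordinate to the cover yields finite smooth
singular chains $\Sigma_0$, $\Sigma_1$, $\Sigma_2$, where $\Sigma_q$
consists of $(2-q)$-simplices in $(q+1)$-fold intersections,
$\Sigma_0$ projects to a fundamental cycle of $X$, and
\[
  \del'\Sigma_0=\del''\Sigma_1,\qquad \del'\Sigma_1=\del''\Sigma_2 .
\]
Here $\del'$ is the singular boundary and $\del''$ is the transpose
of $\dc$ (see~\cite{Weil}). Any chains with these properties will do.
With brackets denoting integration, set
\[
  \bigl\langle(\omega,\theta,F,m),\Sigma\bigr\rangle
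  =\langle\omega,\Sigma_0\rangle-\langle\theta,\Sigma_1\rangle
  -\langle F,\Sigma_2\rangle .
\]
For a global 2-form $a$, and for any $\eta$ and $\lambda$, Stokes'
formula gives
\begin{equation}\label{eq:stokes}
  \bigl\langle(a,0,0,0),\Sigma\bigr\rangle=\int_Xa,\qquad
  \bigl\langle D(\eta,\lambda,0),\Sigma\bigr\rangle=0 .
\end{equation}

\section{Construction of the action}
\label{sec:action}

\subsection{Logarithms and the tame symbol}

Choose branches $x_{ij}=\log(dz_i/dz_j)$ and
$\tilde x_{ij}=\log(dw_i/dw_j)$, and let $y=f^*\tilde x$. By the
chain rule, the cochains
\begin{equation}\label{eq:bc}
  c=\dc x,\qquad \tilde c=\dc y,\qquad b=y-x+\dc\varphi
\end{equation}
take values in $\ZZ(1)$.

A \emph{trivialization of the tame symbol} of $X$ consists of
holomorphic 1-forms $\tau_{ij}$, holomorphic functions $L_{ijk}$ and
constants $n_{ijkl}\in\ZZ(2)$ such that
\begin{equation}\label{eq:tame}
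  -x\cup dx=\dc\tau+dL,\qquad c\cup x=-\dc L+n .
\end{equation}
To see that one exists, take $\tau=0$ and let $L$ be a primitive of
$-x\cup dx$. Then $\dc L+c\cup x$ is a cochain of constants, and its
coboundary $c\cup c$ lies in $\ZZ(2)$. Since $H^3(X,\CC/\ZZ(2))=0$,
adding suitable constants to $L$ puts it in $\ZZ(2)$. We fix
arbitrary trivializations $(\tau,L,n)$ for $X$ and
$(\tilde\tau,\tilde L,\tilde n)$ for $\tilde X$.

\subsection{The Lagrangian cocycle}
\label{sec:cocycle}

The components defined in~\cite[\S3.3]{AT2} are
\begin{align*}
  \omega_i&=(\del\varphi_i\,\del\mu_i+2\mu_ih_i)\,
     dz_i\wedge d\bar z_i,\\
  \theta_{ij}&=2\mu_j\frac{dx_{ij}}{dz_j}\,d\bar z_j
     -(x_{ij}+y_{ij})\,d\varphi_j+y_{ij}\,dx_{ij}
     +\tau_{ij}-f^*\tilde\tau_{ij},\\
  \Theta_{ijk}&=f^*\tilde L_{ijk}-L_{ijk}
     -(c_{ijk}+\tilde c_{ijk})\,\varphi_k
     -x_{ij}\,y_{jk}+\tilde c_{ijk}\,x_{ik}.
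\end{align*}
They satisfy three relations.

\subsubsection{$\dc\omega=d\theta$}
Work in the coordinate $z=z_j$, with $\varphi=\varphi_j$,
$\mu=\mu_j$, $x=x_{ij}$, $y=y_{ij}$. We have
$\varphi_i=\varphi+y-x-b_{ij}$ and $\mu_i=\mu\,e^{x-\bar x}$.
By~\eqref{eq:h}, the coefficient of $dz\wedge d\bar z$ in
$\omega_j-\omega_i$ is
\begin{multline*}
  \varphi_z\mu_z-(\varphi_z+y_z-x_z)(\mu_z+\mu x_z)
  +\mu(2x_{zz}-x_z^2)\\
  =2\mu x_{zz}+\mu_z(x_z-y_z)-\mu x_z(\varphi_z+y_z).
\end{multline*}
The forms $\tau_{ij}$ and $\tilde\tau_{ij}$ are closed. We also have
$dp\wedge dq=(p_z\,Q_0q-q_z\,Q_0p)\,dz\wedge d\bar z$, while
$Q_0\varphi=\mu_z$, $Q_0y=0$ and $Q_0x=-\mu x_z$. Hence the
coefficient in $d\theta_{ij}$ is
\[
  2(\mu x_z)_z-(x_z+y_z)\mu_z-\mu x_z\varphi_z-\mu x_zy_z ,
\]
which is the same.

\subsubsection{$\dc\theta=d\Theta$}
The first term of $\theta$ is the contraction of the tensor $2\mu$
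with the cocycle $dx$, so $\dc$ kills it. By~\eqref{eq:bc}
and~\eqref{eq:tame}, the coboundaries of the remaining terms are
\begin{align*}
  \dc\bigl(-(x+y)\cup d\varphi\bigr)
    &=-(c+\tilde c)\cup d\varphi+(x+y)\cup d(x-y),\\
  \dc(y\,dx)_{ijk}
    &=-y_{ij}\,dx_{jk}-y_{jk}\,dx_{ij}+\tilde c_{ijk}\,dx_{ik},\\
  \dc(\tau-f^*\tilde\tau)
    &=-x\cup dx+y\cup dy+d(f^*\tilde L-L).
\end{align*}
These add up to $d\Theta$.

\subsubsection{$\dc\Theta\in\ZZ(2)$}
Modulo $\ZZ(2)$ we have
\begin{align*}
  \dc(f^*\tilde L-L)&\equiv c\cup x-\tilde c\cup y,\\
  \dc\bigl(-(c+\tilde c)\cup\varphi\bigr)
    &\equiv(c+\tilde c)\cup(y-x),\\
  \dc(-x\cup y)&=-c\cup y+x\cup\tilde c .
\end{align*}
Since $\dc\tilde c=0$, the last term of $\Theta$ contributes
\[
  \tilde c_{ijk}(x_{il}-x_{ik})+\tilde c_{jkl}(x_{jl}-x_{il})
  \equiv(\tilde c\cup x-x\cup\tilde c)_{ijkl}.
\]
The four right hand sides have sum zero. In view of~\eqref{eq:D}, we
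have shown the following.

\begin{proposition}[Aldrovandi-Takhtajan]\label{prop:cocycle}
  One has $\dc\omega=d\theta$ and $\dc\theta=d\Theta$, and
  $m=\dc\Theta$ takes values in $\ZZ(2)$. Thus
  $\Omega[f]=\tpi\,(\omega,\theta,-\Theta,-m)$ is a Deligne cocycle.
\end{proposition}

\begin{definition}
  The \emph{chiral action} is
  $S[f]=\langle\Omega[f],\Sigma\rangle\in\CC/\ZZ(3)$.
\end{definition}

\section{Variation and projective structures}

\subsection{Variation}
\label{sec:variation}

A fiber of the Earle-Eells fibration~\cite{EE} consists of the
Beltrami differentials of the maps $X\to\tilde X$ isotopic to a given
one. Accordingly, a \emph{vertical variation} is the derivative at
$t=0$ of a smooth family $f^t:X\to\tilde X$ with $f^0=f$. As
in~\cite{AT2}, the charts, the logarithms $x,\tilde x$, the
trivializations and $h$ are kept fixed. The branches $\varphi_i$ are
continued in $t$.

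Near any compact subset of an intersection of charts, the formulas
and relations of~\ref{sec:cocycle} remain valid for small $t$. So we
may differentiate them, and we may differentiate $S[f^t]$ with
$\Sigma$ fixed. The discrete cochain $m$ does not vary.

By the chain rule, the functions $v_i=\var f_i/\del f_i$ are the
components of a smooth $(1,0)$-vector field $v$ on $X$. Every such
field occurs: compose $f$ with the flow of the real vector field on
$\tilde X$ whose $dw_i$-component at $f(p)$ is $(v_i\,\del f_i)(p)$.
We write $\var_v$ for the corresponding variation.

The value at a point of $\omega_i$, $\theta_{ij}$ or $\Theta_{ijk}$
depends smoothly on finitely many derivatives of $f$ at that point.
Their variations are therefore linear differential operators in $v$.
In particular,
\begin{equation}\label{eq:local}
  \text{$\var_v\omega$, $\var_v\theta$, $\var_v\Theta$
  are additive in $v$ and vanish outside $\supp v$.}
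\end{equation}
This and Proposition~\ref{prop:cocycle} are all that we shall use
about $\theta$ and $\Theta$.

We first vary the top component. Let
\[
  a_i(v)=-2\,(\delb h_i-\Dh\mu_i)\,v_i\,dz_i\wedge d\bar z_i,
  \qquad \Dh=\del^3+2h_i\,\del+(\del h_i).
\]

\begin{lemma}\label{lem:local}
  On $U_i$ one has $\var_v\omega_i=a_i(v)+d\xi_i(v)$, where $\xi_i$
  is a linear differential operator with values in 1-forms. The
  $a_i(v)$ are the restrictions of a global 2-form $a(v)$.
\end{lemma}

\begin{proof}
  From $\var f=vf_z$ we get $\var\varphi=v_z+v\varphi_z$ and
  $\var\mu=Q_0(vf_z)/f_z=Q_{-1}v$. Let $\sim$ denote equality up to
  $\del$- and $\delb$-derivatives of linear differential expressions
  in $v$. For any function $q$,
  \[
    q\,Q_{-1}v+v\,Q_2q=(qv)_{\bar z}-(\mu qv)_z\sim0 .
  \]
  Using this and the last identity in~\eqref{eq:Q}, we find
  \begin{align*}
    \var(\varphi_z\mu_z+2\mu h)
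    &\sim-\mu_{zz}\,\var\varphi+(2h-\varphi_{zz})\,\var\mu\\
    &\sim v\,(\mu_{zzz}-\varphi_z\mu_{zz}+Q_2\varphi_{zz}-2Q_2h)\\
    &=2v\,(\mu_{zzz}-Q_2h)=-2v\,(\delb h-\Dh\mu).
  \end{align*}
  This proves the first claim.

  If $v$ has compact support in $U_{ij}$, then
  \[
    a_j(v)-a_i(v)=d\bigl(\var_v\theta_{ij}-\xi_j(v)+\xi_i(v)\bigr)
  \]
  has integral zero. The left side is $v_j$ times a 2-form
  independent of $v$, so that 2-form vanishes on $U_{ij}$.
\end{proof}

We can now prove Theorem~4.1.1 of~\cite{AT2}.

\begin{theorem}\label{thm:main}
  For every vertical variation $v$ there are 1-forms $\eta_i$ and
  functions $\lambda_{ij}$, given by linear differential operators in
  $v$, such that
  \begin{equation}\label{eq:main}
    \var_v\Omega[f]
    =\tpi\,\bigl((a(v),0,0,0)+D(\eta,\lambda,0)\bigr).
  \end{equation}
  Consequently
  \[
    \var_vS[f]=\tpi\int_Xa(v),
  \]
  and the Euler-Lagrange equation is $\Dh\mu-\delb h=0$.
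\end{theorem}

\begin{proof}
  By~\eqref{eq:D}, equation~\eqref{eq:main} means
  \begin{equation}\label{eq:three}
    \var_v\omega=a(v)+d\eta,\qquad
    \var_v\theta=\dc\eta+d\lambda,\qquad
    \var_v\Theta=\dc\lambda .
  \end{equation}

  Suppose first that $v$ has compact support in one chart $U_k$.
  By~\eqref{eq:local}, extension by zero makes $\var_v\omega_k$ and
  $\xi_k(v)$ smooth on $X$, $\var_v\theta_{ki}$ smooth on $U_i$, and
  $\var_v\Theta_{kij}$ smooth on $U_{ij}$. Vary the relations of
  Proposition~\ref{prop:cocycle} whose first index is $k$:
  \begin{align*}
    \var_v\omega_i
      &=\var_v\omega_k+d\,\var_v\theta_{ki},\\
    \var_v\theta_{ij}
      &=\var_v\theta_{kj}-\var_v\theta_{ki}+d\,\var_v\Theta_{kij},\\
    \var_v\Theta_{ijl}
      &=\var_v\Theta_{kjl}-\var_v\Theta_{kil}+\var_v\Theta_{kij}.
  \end{align*}
  These hold inside $U_k$, and outside $\supp v$ every term is zero.
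  So they hold on all of $U_i$, $U_{ij}$ and $U_{ijl}$, respectively.
  Since $\var_v\omega_k=a(v)+d\xi_k(v)$, they are exactly the
  equations~\eqref{eq:three} for
  \[
    \eta_i=\xi_k(v)+\var_v\theta_{ki},\qquad
    \lambda_{ij}=\var_v\Theta_{kij}.
  \]

  For arbitrary $v$, take a finite partition of unity $\{\rho_k\}$
  with $\supp\rho_k\subset U_k$. Apply the preceding case to each
  $\rho_kv$ and add. This gives~\eqref{eq:three} with
  \[
    \eta_i=\sum_k\bigl(\xi_k(\rho_kv)+\var_{\rho_kv}\theta_{ki}\bigr),
    \qquad
    \lambda_{ij}=\sum_k\var_{\rho_kv}\Theta_{kij}.
  \]
  The formula for $\var_vS$ now follows from~\eqref{eq:stokes}.
  Finally, $\int_Xa(v)$ vanishes for all $v$ if and only if
  $\Dh\mu=\delb h$.
\end{proof}

\begin{remark}
  Let $F(v)$ be a \v Cech cochain of forms given by linear
  differential operators in $v$. Weil's homotopy
  $\sum_k\rho_k\,F(v)_{k\,i_1\dots i_q}$ does not commute with $d$,
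  and using it forces one to proceed degree by degree. The operator
  used above,
  \[
    (HF)(v)_{i_1\dots i_q}=\sum_kF(\rho_kv)_{k\,i_1\dots i_q},
  \]
  also satisfies $\dc H+H\dc=\mathrm{id}$ in positive \v Cech degree,
  but it does commute with $d$. Nothing here depends on the
  dimension. The argument thus applies to the Lagrangian cocycles
  of~\cite{Ald} whenever the variations are the sections of a vector
  bundle.
\end{remark}

\begin{remark}
  For a general covering $U\to X$ by a local homeomorphism, a local
  section plays the role of the index $k$. For instance, on the
  universal cover $\HH\to X$, in the conventions of~\cite{AT2}, let
  $v$ be supported in a disk with a homeomorphic lift $W\subset\HH$.
  One takes $\eta=\gamma^*\xi(v)+\var_v\theta_\gamma$ on
  $\gamma^{-1}W$ and
  $\lambda_{\gamma_2}=\var_v\Theta_{\gamma_1,\gamma_2}$ on
  $(\gamma_1\gamma_2)^{-1}W$, and zero elsewhere.
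\end{remark}

\subsection{Projective structures}
\label{sec:proj}

It remains to recover the geometric form of the result,
Theorem~4.2.1 of~\cite{AT2}. Define functions $\tilde h_i$ on $V_i$
by
\[
  (\tilde h_i\circ f)\,(\del f_i)^2=h_i-\{f_i,z_i\}.
\]
The chain rule for the Schwarzian gives
\[
  \{f_i,z_i\}\,(dz_i/dz_j)^2+\{z_i,z_j\}
  =(\{w_i,w_j\}\circ f)\,(\del f_j)^2+\{f_j,z_j\}.
\]
Hence $h\mapsto f_*h=\tilde h$ is a bijection from the smooth
projective connections on $X$ to those on $\tilde X$.

\begin{theorem}
  The map $f$ is a critical point of $S$ for vertical variations if
  and only if $f_*h$ is holomorphic.
\end{theorem}

\begin{proof}
  By~\eqref{eq:Q} we have $Q_1f_z=0$ and
  $Q_2\{f,z\}=Q_2\varphi_{zz}-\varphi_z\,Q_1\varphi_z=\mu_{zzz}$.
  Also $Q_0f=0$ and $Q_0\bar f=(1-|\mu|^2)\overline{f_z}$. Therefore
  \[
    \delb h-\Dh\mu=Q_2\bigl(h-\{f,z\}\bigr)
    =f_z^2\,Q_0(\tilde h\circ f)
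    =f_z^2\,\overline{f_z}\,(1-|\mu|^2)\,
      (\tilde h_{\bar w}\circ f).
  \]
  The factor in front of $\tilde h_{\bar w}\circ f$ is nowhere zero,
  so the claim follows from Theorem~\ref{thm:main}.
\end{proof}

Holomorphic projective connections on a Riemann surface correspond
bijectively to projective structures compatible with its complex
structure~\cite{Gun}. The critical pairs $(h,\mu)$ over a given $\mu$
are thus the projective structures on the surface that $\mu$ defines.
In other words, the critical locus is the pull-back of Hubbard's
universal family~\cite{Hub} from Teichm\"uller space to the total
space of the Earle-Eells fibration.

\end{document}
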